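# One-Counter Mean-Payoff Games are PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *one-counter game* is played on the infinite configuration graph of a finite automaton with a counter that can be tested for zero. We study such games with *mean-payoff* objectives. With a stack in place of the counter, these games are undecidable. We determine their complexity in the one-counter case: deciding the winner is PSPACE-complete, even with weights in binary, and EXPSPACE-complete when counter updates are in binary too. The main structural result is a gap theorem: the value of a game is either zero or at least inverse-exponential in absolute value. When it is positive, the maximizer wins with a positional strategy that, above an exponential threshold, reads the counter only modulo an exponential number. Parts of the proof resemble the budget-agnostic strategies and the spare-change argument that Avni and Sadhukhan developed for discrete-bidding games.

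## 1 Introduction

Games on graphs model a system that interacts with an adversarial environment, and solving them is the algorithmic core of controller synthesis. Two players take turns extending a path in a graph. A class of games is fixed by two choices: (1) the *arena*, which may be finite or generated by a machine, and (2) the *objective*, which evaluates the infinite path.

We study arenas generated by *one-counter automata*, with the *mean-payoff* objective: edges carry weights, and the players Max and Min respectively maximize and minimize the long-run average weight. The combination arises in two ways.

**Programs with unbounded data.** A counter can record the length of a queue or the depth of a recursion. Mean payoff then expresses throughput or average cost [8].

**Games with a resource.** A counter can also record an energy level [5, 7] or a budget [3]. In those models a larger amount never harms its owner. With zero tests, a larger counter can help either player.

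### Previous results

**Finite arenas.** Both players have optimal positional strategies [10], and Max guarantees a non-negative payoff iff some finite initial credit wins the corresponding *energy game* [5]. Recent fast algorithms for finite arenas (e.g., [16]) do not apply to infinite ones.

**Pushdown arenas.** Chatterjee and Velner [8] solve one-player mean-payoff games in polynomial time and prove that two-player games are undecidable. Their reduction stores a word on the stack, so it says nothing about a counter.

**One-counter arenas.** Reachability and parity games are PSPACE-complete [17]. Abdulla et al. [1] show that energy games with a given initial credit are decidable. They combine two semi-decision procedures and obtain no complexity bound. Special mean-payoff games have been solved: those in which the weight is the counter itself [6], and those in which the counter cannot be tested and one player must keep it non-negative [7].

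These results leave the general two-player one-counter mean-payoff game between a PSPACE lower bound and an undecidable generalization. We know of no published upper bound for it.

### Our results

We show that the lower bound is tight. Deciding whether Max can guarantee a given payoff is PSPACE-complete, for strict and non-strict thresholds and for both the lower and the upper limit of the averages (Thm. 19). The following example shows two obstacles.

**Example 1.** (a) Min increments the counter for as long as she likes, with weight $1$ per step. She may then empty it, with weight $-2$ per step, and enter a sink of weight $1$. Every play has payoff $1$, but no finite credit covers all the losses. So mean-payoff and energy games are not equivalent here.

(b) From a vertex $v$, Max increments the counter $h$ times, with weight $-1$ per step. Min then empties it, either with weight $2$ per step on the way to $u$, or with weight $0$ per step on the way to $u'$. Suppose that Max needs credits $A\ge A'$ at $u$ and $u'$. Then the credit needed at $v$ is
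$$\min_h\max\{A-h,\;A'+h\}=\lceil (A+A')/2\rceil .$$
The counter acts as a bid, and we recover the rounded averages of discrete bidding [9]. Thus the height to which Max must push the counter depends on the credits, and the credits depend on the heights.

The key result breaks this circle. If a player can exhaust every credit, then he exhausts a given one within exponentially many steps (Cor. 13). From this we derive the gap theorem (Thm. 18), and certificates that can be checked one counter value at a time.

**Comparison with previous works.** Our proof has parallels with that of Avni and Sadhukhan [3], who build on [4]. They study mean payoff through the finiteness of energy thresholds. They use strategies that ignore surplus budget, and analyze them by a *spare change* that never decreases and is bounded. Finally, they guess thresholds and verify them. Our analogue of their strategies ignores the counter (Lem. 5), and a bounded, monotone spare change drives the main step of the cut-off (App. B, Step 5). In their setting the total budget supplies the bound. Here the bound has to be proved.

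Other ingredients have precedents too. Our *prices* correspond to the slopes in the belt theorem for one-counter nets [12, 14]. Lem. 3 is a variant of an argument in [1]. Switching between half-space strategies appears in [15]. Barriers and inf-convolutions are standard tools for elliptic equations [11], and the limit in Thm. 15 is a Collatz–Wielandt argument as in [2].

## 2 Preliminaries

### One-counter games

A *one-counter game* has a set $Q$ of $n$ control states, each owned by Max or Min. A transition has an *effect* in $\{-1,0,1\}$ and an integer weight, written in binary. It is enabled either only when the counter is zero, in which case its effect is non-negative, or only when the counter is positive. Every control state has a transition of each kind.

The vertices of the arena are $Q\times\mathbb N$, and the owner of the current vertex chooses the next edge. For a play $x_0,x_1,\ldots$, let $s_t$ be the sum of the first $t$ weights and $c_t$ the counter at $x_t$. The payoff is $\mathsf{MP}=\liminf_t s_t/t$.

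### Periodic arenas

We will need sub-arenas, so we allow any vertex set $V\subseteq Q\times\mathbb N$. The *level* $c(x)$ of a vertex is its counter, and $x+m$ is $x$ with its level raised by $m$. Edges change the level by at most one, and every vertex has an outgoing edge.

An arena is *$p$-periodic* if $x\mapsto x+p$ is an isomorphism from its part on levels $\ge p$ to its part on levels $\ge 2p$. A one-counter game is $1$-periodic. The *base* consists of the vertices on levels $\le p$.

The *control graph* identifies vertices on levels $\ge p$ that differ by a multiple of $p$. It has at most $N=np$ *states*, and its transitions come from the edges that leave levels $>p$. A *cycle* $\chi$ is a simple cycle of this graph. Its weight, effect and length are $w(\chi)$, $a(\chi)$ and $|\chi|$. We read a function on states as a function on vertices, with value $0$ below level $p$. For a function $\lambda$ on vertices we write $\hat\lambda(x)=\lambda(x)c(x)$.

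### 2.1 Energy games with floors

An *energy game* consists of a $p$-periodic arena with integer weights and a *floor rate* $\varphi:V\to\mathbb Z$ that is $p$-periodic on levels $\ge p$. As in [3], the players are Pres and Cons. Pres wins a play with *credit* $e$ if $e+s_t\ge\hat\varphi(x_t)$ for all $t$.

Let $W\ge1$ bound the absolute values of the weights and of $\varphi$, and let $f$ be the number of values of $\varphi$. The *size* of the game is $n+f+\log(pW)$. A number is *moderate* if it is at most $2^{\mathrm{poly}(\text{size})}$, for a polynomial that does not depend on the game.

Define
$$\mathcal T F(x)=\max\Big\{\hat\varphi(x),\ \operatorname*{opt}_{x\xrightarrow{w}y}\big(F(y)-w\big)\Big\},$$
where opt is min at vertices of Pres and max at vertices of Cons. Iterating $\mathcal T$ from $\hat\varphi$ converges to its least fixed point $E$, which may take the value $\infty$. The $t$-th iterate is the least credit that survives $t$ steps, and $E$ is the least credit that wins.

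An edge $x\xrightarrow{w}y$ is *valid* for $F$ if $F(x)+w\ge F(y)$, and *tight* if equality holds. A *certificate* is a function with $F\ge\mathcal TF$. That is, $F\ge\hat\varphi$, and wherever $F$ is finite, Pres has a valid edge at her vertices and all edges at vertices of Cons are valid. The *spare change* $e+s_t-F(x_t)$ never decreases along valid edges. The least certificate is $E$.

We use two variants.

- For $\Gamma\in\mathbb N$, let $E^\Gamma$ be the least fixed point of $F\mapsto\min\{\hat\varphi+\Gamma,\mathcal TF\}$. We call $\hat\varphi+\Gamma$ the *cap*. Clearly $E^\Gamma\le E$.
- For rational $\nu$, let $E_\nu$ be the least credit when $\nu$ is subtracted from all weights. Scaling turns this into an energy game with integer weights. A game is *$\nu$-feasible* if $E_\nu$ is finite everywhere.

**Lemma 2.** Let $F$ be $E_\nu$ or $E^\Gamma$. Let $c\ge p$, let $m>0$ be a multiple of $p$, and let $L\ge Wm$. If $F$ is finite and $|F(x+m)-F(x)|\le L$ on level $c$, then the same bound holds on all higher levels.

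*Proof.* Above any level, $F$ is the least solution of its equations with the values on that level frozen. Indeed, a smaller solution could be spliced with the lower part of $F$, contradicting minimality. The frozen systems above $c$ and above $c+m$ are isomorphic, and their frozen values, floors and caps differ by at most $L$. So adding $L$ to the solution of either gives an upper bound for the solution of the other. ∎

**Lemma 3.** Let $D=\{x:E_\nu(x)<\infty\}$. The restriction of the game to $D$ keeps all edges of Cons, is $\nu$-feasible, and is $p'$-periodic for a multiple $p'\le 2^np$ of $p$.

*Proof.* The first two claims follow from the fixed-point equation. Let $c\ge p$. A vertex on level $c+1$ is in $D$ iff, with some finite credit, Pres can respect the floor until the play drops to level $c$ and can ensure that it drops only into $D$. A shift by $p$ changes the floor by at most $Wp$, so it preserves this condition. Hence $D$ on level $c$, together with $c \bmod p$, determines $D$ on level $c+1$. Two of the levels $p,2p,\ldots,(2^n+1)p$ carry the same set, which gives $p'$. ∎

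## 3 On Prices and Counter-Agnostic Strategies

Intuitively, the price of a state is the energy that Pres must hold per unit of the counter, in order to pay for a descent to the base.

**Definition 4 (Price).** A *price* is a function $\lambda\ge\varphi$ from states to $\mathbb R\cup\{\infty\}$, together with a positional Pres strategy $\sigma$ in the control graph, such that among the transitions that are consistent with $\sigma$ and leave states of finite price:

1. no transition increases $\lambda$, and
2. every cycle $\chi$ satisfies $w(\chi)\ge\lambda(\chi)\,a(\chi)$, where $\lambda(\chi)$ is the common price of its states.

A *$\nu$-price* is a price for the weights $w-\nu$.

The strategy $\sigma$ is *counter agnostic*: it sees only the state.

**Lemma 5.** Suppose that the finite values of a price $\lambda$ have absolute value at most $\Lambda$. If Pres follows $\sigma$ from a vertex $x_0$ of finite price above the base, then up to and including the first visit to level $p$,
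$$s_t\ \ge\ \hat\lambda(x_t)-\hat\lambda(x_0)-N(W+\Lambda).$$

*Proof.* The path splits into cycles and at most $N$ further transitions. Thus $s_t\ge\sum_{i<t}\lambda(x_i)(c_{i+1}-c_i)-N(W+\Lambda)$. The sum equals
$$\hat\lambda(x_t)-\hat\lambda(x_0)+\sum_{i<t}\big(\lambda(x_i)-\lambda(x_{i+1})\big)c_{i+1},$$
and every term of the last sum is non-negative. ∎

We use positional determinacy of finite mean-payoff games [10] in the following form. The vertices split into two sets. On the first, the maximizer has a positional strategy that keeps the play there and makes all cycles non-negative. On the second, the minimizer has one that keeps the play there and makes all cycles negative.

**Lemma 6.** There is a pointwise least price $\lambda$. It has the following properties.

1. Each finite value is a floor rate or a ratio $w(\chi)/a(\chi)$.
2. For every real $\mu$, Cons has a positional strategy that keeps the play in $\{\lambda>\mu\}$ until it reaches $\{\varphi>\mu\}$, and under which every cycle before that point satisfies $w(\chi)<\mu\,a(\chi)$.
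3. The finite prices and the floor rates together take at most $n+f$ values.

*Proof.* The constant $\infty$ is a price. The minimum of two prices is a price: follow the strategy of the smaller one, and prefer the first in case of a tie. Along a cycle the minimum is constant, and once the first price attains it, it keeps doing so. So each cycle is consistent with one of the two strategies. Rounding a price down into the finite set described in (1) also gives a price. Hence a least price exists and satisfies (1).

For (2), consider the finite mean-payoff game on $\{\lambda>\mu\}$ with weights $w-\mu a$, in which Pres wins on leaving this set and loses on reaching $\{\varphi>\mu\}$. Suppose that she wins from a non-empty set $S$. Give $S$ the price $\mu$ and use her winning strategy there. No transition increases the new price, and every cycle lies inside $S$ or avoids it. This is a smaller price, a contradiction.

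For (3), let $\theta$ be a finite price that is not a floor rate, and take $\mu<\theta$ close to $\theta$. Play $\sigma$ against the strategy from (2), starting in $\{\lambda=\theta\}$. The play stays in this set and closes a cycle with $\theta a(\chi)\le w(\chi)<\mu a(\chi)$. So $a(\chi)<0$, and $\chi$ visits every level modulo $p$. Each level has at most $n$ vertices, so there are at most $n$ such values $\theta$. ∎

The next lemma is a converse of Lem. 5 that needs only finitely many levels.

**Lemma 7.** Let $\lambda$ be the least price, let $\Lambda>NW$ be an integer, and let $0<\eta\le 1$. There is a number $C$, which is moderate if $\Lambda$ and $1/\eta$ are, with the following property. If $F\ge\hat\varphi$ on levels $[p,H]$ and $F\ge\mathcal TF$ on levels $(p,H)$, then
$$F(x)\ge\big(\min\{\lambda(x),\Lambda\}-\eta\big)c(x)-C\qquad\text{whenever } p\le c(x)\le H/C .$$

The proof is in App. A. There can be exponentially many ratios $w(\chi)/a(\chi)$, and losing a constant factor for each would be too costly. We lose one moderate factor for each value counted in Lem. 6(3).

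**Corollary 8.** In a $\nu$-feasible game, the least $\nu$-price $\lambda_\nu$ is finite, and $E_\nu(x)\ge\hat\lambda_\nu(x)-\eta\,c(x)-O(1)$ for every $\eta>0$.

*Proof.* By Lem. 2, $E_\nu$ grows at most linearly. Apply Lem. 7 with large $\Lambda$ and all $H$. ∎

Let $\lfloor z\rfloor_N$ be the largest rational $\le z$ with denominator at most $N$.

**Lemma 9 (Rounding).** Let $\varepsilon>0$.

1. If $\lambda$ is a finite $\varepsilon$-price and $\psi=\lfloor\lambda\rfloor_N$, then $\psi+N\varepsilon'$ is an $\varepsilon'$-price for every $0<\varepsilon'\le1/(2N^3)$.
2. If $\lambda$ is a finite $(-\varepsilon)$-price and $\varepsilon<1/(2N^3)$, then $\psi=\lfloor\lambda+N\varepsilon\rfloor_N$ is a $0$-price.

*Proof.* Keep the strategy. Rounding is monotone and respects the integer floor rates, so only the cycles need checking. Let a cycle have weight $w$ and effect $a$.

(1) If $a<0$, then $w/a\le\lambda$, so $w/a\le\psi$, and the term $N\varepsilon'|a|$ pays for the length of the cycle. If $a\ge0$, then $w>\psi a$. Hence $w-\psi a\ge1/N\ge\varepsilon'(N+N^2)$, which suffices.

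(2) If $a<0$, then $w/a\le\lambda+N\varepsilon$, so $w/a\le\psi$. If $a=0$, then $w>-1$, so $w\ge0$. If $a>0$, then $w/a\ge\psi-2N\varepsilon>\psi-1/N^2$, so $w/a\ge\psi$. ∎

## 4 A Cut-Off for Energy Games

In this section we show that a moderate cap does not help Pres. We first describe the certificates that we construct.

**Definition 10 (Periodic certificate).** An integer-valued certificate $F$ is *periodic* if there are a multiple $\pi$ of $p$ and a function $\delta$ such that:

- on levels $\ge\pi$ we have $\delta(x+\pi)=\delta(x)$ and $F(x+\pi)=F(x)+\delta(x)$, and
- on levels $>\pi$, the valid edges $x\to y$ that the certificate requires can be chosen with $\delta(y)\le\delta(x)$.

Its *magnitude* is the largest of $\pi$ and the finite values of $|F|$ and $|\delta|$ on levels $\le2\pi+1$.

**Theorem 11.** For every energy game and moderate $K$, there are a moderate $\Gamma$ and a periodic certificate $F^*$ of moderate magnitude such that:

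1. $F^*(b)<\infty$ for every base vertex $b$ with $E^\Gamma(b)\le K$, and
2. if $E^\Gamma(x)\le K(c(x)+1)$ for all $x$, then $F^*$ is finite everywhere.

We describe the idea; the proof is in App. B. The values of $E^\Gamma$ on the low levels form $O(n)$ clusters. We find a large multiplicative gap between clusters and discard everything above it. What remains follows the lines given by the prices, up to *offsets*. We then find two levels with equal offsets and repeat the part between them forever.

If the offsets have range $R$, the pigeonhole principle finds such levels only by height $R^{O(n)}$. The gap would have to be that large, and $O(n)$ such gaps compound to a doubly-exponential bound. A spare-change argument shows that a height linear in $R$ suffices.

Once the cap is moderate, the pigeonhole principle is affordable.

**Lemma 12.** For moderate $\Gamma$, the iteration that defines $E^\Gamma$ reaches its limit on the base in a moderate number of steps.

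*Proof.* Let $h_0=p+\Gamma+2W+1$ and $H=h_0+p(\Gamma+1)^{2n}+2$. Run the iteration on levels $\le H$, with level $H$ frozen at the floor. This bounds the true iteration from below, and it reaches a limit $F$ within $nH\Gamma$ steps.

The values of $F-\hat\varphi$ lie in $\{0,\ldots,\Gamma\}$. So there are levels $h_0\le c'<c''\le H-2$, congruent modulo $p$, such that $F-\hat\varphi$ is the same on levels $c',c'+1$ as on levels $c'',c''+1$. Extend $F-\hat\varphi$ periodically from there. Above $h_0$ no valid edge increases $\varphi$, so valid edges remain valid in every copy. Vertices at the cap remain at the cap. The extension therefore bounds $E^\Gamma$ from above, and $F=E^\Gamma$ on the base. ∎

**Corollary 13.** Suppose that $E=\infty$ on the base, and let $K$ be moderate. There is a moderate $T$ such that, from every base vertex, Cons defeats credit $K$ within $T$ steps.

*Proof.* By Thm. 11(1), $E^\Gamma>K$ on the base. Apply Lem. 12, and note that the capped iterates are below the uncapped ones. ∎

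## 5 Gaps in Energy Games

Let $\psi$ be a rational function on states. The *dual game* $G^\psi$ swaps the players, negates the weights, and has floor rate $-\psi$. At parameter $\nu$, the original Cons wins $G^\psi$ with credit $e$ iff he ensures
$$s_t+\nu t\le\hat\psi(x_t)+e\qquad\text{for all }t, \tag{1}$$
where $s_t$ refers to the original weights.

We only use functions $\psi$ obtained from a least price by Lem. 9. By Lem. 6, they take at most $n+f$ values, with denominators at most $N$ and absolute values at most $N(W+2)$. After clearing denominators, the size of $G^\psi$ is polynomial in that of $G$.

**Theorem 14.** There are moderate $1/\varepsilon_0$ and $K_0$ such that, if a game is $\varepsilon$-feasible for some $\varepsilon>0$, then $E_{\varepsilon_0}(x)\le K_0(c(x)+1)$ for all $x$.

*Proof.* Assume $\varepsilon\le1$, and let $\psi=\lfloor\lambda_\varepsilon\rfloor_N$. We claim that the credit in $G^\psi$ at parameter $0$ is infinite on the base. Otherwise, Cons ensures $s_t\le\hat\psi(x_t)+O(1)$ from some base vertex. Let Pres follow edges that are valid for $E_\varepsilon$. By Cor. 8,
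$$s_t-\varepsilon t\ge\hat\psi(x_t)-\tfrac{\varepsilon}{2}c_t-O(1).$$
Since $c_t\le p+t$, the two inequalities conflict for large $t$.

Let $\Lambda=N(W+3)$ and $K=N(W+1+\Lambda)+\Lambda p+2$. Apply Cor. 13 to $G^\psi$. There is a moderate $T$ such that, from every base vertex, Pres forces $s_t>\hat\psi(x_t)+K$ for some $t\le T$.

Choose $\varepsilon_0\le1/(2N^3)$ with $\varepsilon_0\big(T+N(p+T)\big)\le1$, and let $\psi'=\psi+N\varepsilon_0$. At the forced moment we have $s_t-\varepsilon_0t\ge\hat\psi'(x_t)+K-1$. If $x_t$ is above the base, Pres continues with the strategy of the $\varepsilon_0$-price $\psi'$ from Lem. 9(1). By Lem. 5 she maintains $s_t-\varepsilon_0t\ge\hat\psi'(x_t)+\Lambda p$ until the play returns to the base. So she respects the floor during this continuation, and the whole round, if it ends, ends with no loss.

Pres repeats such rounds. The credit $(W+1)T+W(p+T)$ covers the first $T$ steps of each, so it wins from the base. For the other vertices, apply Lem. 5 to $\psi'$. ∎

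Below zero, it is Cons whose margin we need to bound. We apply Thm. 14 to the dual game.

**Theorem 15.** There is a moderate $1/\varepsilon_1$ such that every $(-\varepsilon_1)$-feasible game with $\varphi\equiv0$ is $\nu$-feasible for all $\nu<0$.

*Proof.* We take $\varepsilon_1<1/(2N^3)$ and fix it below. Let $\psi=\lfloor\lambda_{-\varepsilon_1}+N\varepsilon_1\rfloor_N$, which is a non-negative $0$-price by Lem. 9(2). Suppose that the game is not $(-\varepsilon)$-feasible for some $\varepsilon>0$.

For $M\in\mathbb N$, let $F_M$ be the least solution of the equations for $E_{-\varepsilon}$ with the values on the base truncated at $M$. Lem. 5 gives $F_M\le\hat\psi+K+M$, for a $K$ independent of $M$. If $F_M<M$ on the whole base, then $F_M$ is a finite certificate, which we excluded. So some base vertex $b$ has $F_M(b)=M$ for infinitely many $M$.

Along a subsequence of these, $F_M-M$ converges pointwise to a function $Y$ with values in $[-\infty,\infty)$. The floor disappears in the limit, so
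$$Y(b)=0,\qquad Y\le\hat\psi+K,\qquad Y(x)\le\operatorname*{opt}_{x\xrightarrow{w}y}\big(Y(y)-w-\varepsilon\big).$$
Thus $K-Y$ is a certificate for $G^\psi$ at parameter $\varepsilon$, and it is finite at $b$.

Restrict $G^\psi$ to the vertices with finite credit (Lem. 3) and apply Thm. 14. From $b$, Cons ensures (1) for a parameter $\varepsilon_0>0$. Here $1/\varepsilon_0$ has a moderate bound that does not depend on $\varepsilon$ or $\varepsilon_1$. On the other hand, by Cor. 8, Pres ensures
$$s_t+\varepsilon_1t\ge\hat\psi(x_t)-(N+1)\varepsilon_1c_t-O(1).$$
Together these give $\varepsilon_0t\le(N+2)\varepsilon_1t+O(1)$. Choosing $\varepsilon_1<\varepsilon_0/(N+2)$ yields a contradiction. ∎

## 6 From Energy Games to Mean-Payoff Games

Fix a one-counter game $G$. View it as an energy game with $\varphi\equiv0$ in which Max is Pres. In Ex. 1(a), Max must be forgiven one unbounded loss. We show that he never needs this more than $n$ times.

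For a set $D$ of vertices, let $G[D]$ be the game in which every vertex of $D$ becomes a sink with a self-loop of weight $1$.

**Lemma 16.** Let $\nu\in(-1,0]$ be rational. There are sets $\emptyset=D_0\subseteq\cdots\subseteq D_{n+1}$ such that:

1. For $j\le n$, the restriction $G_j$ of $G[D_j]$ to $D_{j+1}$ keeps all edges of Min, has period at most $2^{n(n+1)}$, and is $\nu'$-feasible for some $\nu'>\nu$.
2. Min guarantees $\mathsf{MP}\le\nu$ from every vertex outside $D_{n+1}$.

*Proof.* Let $D_{j+1}$ be the set of vertices that have finite credit in $G[D_j]$ for some parameter in $(\nu,1)$. The sets for different parameters are nested, and by Lem. 3 there are finitely many of them. So one parameter works for all vertices, and (1) follows from Lem. 3.

Suppose that $D_{j+1}\setminus D_j$ misses infinitely many levels. By periodicity, it then splits into finite pieces, which are finitely many up to shifts. Edges of $G_j$ leave a piece only to enter sinks. So the credits in $G_j$ are bounded. Finite credit until reaching $D_{j+1}$ then implies finite credit in $G[D_j]$, that is, $D_{j+2}=D_{j+1}$. A level has at most $n$ vertices, so this case occurs for some $j\le n$. Hence $D_{n+2}=D_{n+1}$.

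Thus, from any vertex outside $D_{n+1}$ and for any $\nu'\in(\nu,1)$, Min can make $s_t-\nu't$ arbitrarily negative in $G[D_{n+1}]$. This quantity does not decrease in the sinks. By stopping one step early, she achieves the same while staying outside $D_{n+1}$. She repeats this with $\nu'\downarrow\nu$, each time until the average of the entire history is below $\nu'$. ∎

**Lemma 17.** If a game with $\varphi\equiv0$ is $\nu$-feasible for all $\nu<0$, then Max guarantees $\mathsf{MP}\ge0$ from every vertex.

*Proof.* Let $\psi$ be the least $0$-price and let $F_i=E_{-1/i}$. Let $i_0=2N^3+1$. For $i\ge i_0$, Lem. 9(2) shows that $\psi\le\lambda_{-1/i}+N/i$. Lem. 5 and Cor. 8 then give constants $K_i$ with
$$\hat\psi(x)-\tfrac{N+1}{i}c(x)-K_i\ \le\ F_i(x)\ \le\ \hat\psi(x)+K_i .$$
Let $t_{i_0}=0$, and choose integers $t_i>\max\{2t_{i-1},\,i(K_i+K_{i-1})\}$. During $[t_i,t_{i+1})$, Max follows edges that are valid for $F_i$.

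Sum the validity inequalities along a play, and use $F_i\ge0$. Up to a constant, $s_t$ is bounded below by minus the sum of two kinds of losses. The first is $1/i$ per step of phase $i$, which totals $o(t)$. The second is $(F_i-F_{i-1})(x_{t_i})$ at each switch $t_i\le t$. This is at most $O(t_i/i)$, and since the $t_i$ grow geometrically, it also totals $o(t)$. ∎

Infinite memory can be necessary in this lemma [8, Ex. 1].

**Theorem 18 (Gap theorem).** There is a moderate integer $1/\varepsilon$ such that every vertex of a one-counter game satisfies exactly one of the following.

- **(a)** Max guarantees $\mathsf{MP}\ge\varepsilon$.
- **(b)** Max guarantees $\mathsf{MP}\ge0$ and Min guarantees $\mathsf{MP}\le0$.
- **(c)** Min guarantees $\mathsf{MP}\le-\varepsilon$.

*Proof.* The bounds on the games $G_j$ in Lem. 16 do not depend on $\nu$. So we can choose $\varepsilon$ below the numbers $\varepsilon_0$ and $\varepsilon_1$ of Thms. 14 and 15 for all of them.

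Inside $D_{n+1}$, Max follows a strategy for $G_j$ while the play is in $D_{j+1}\setminus D_j$. The index $j$ never increases, so it stabilizes, and the suffix of the play is a play of one $G_j$.

For $\nu=0$ and Thm. 14, this shows that Max guarantees $\varepsilon$ inside $D_{n+1}$, while Min guarantees $0$ outside. For $\nu=-\varepsilon$, Thm. 15 and Lem. 17 show that Max guarantees $0$ inside $D_{n+1}$, while Min guarantees $-\varepsilon$ outside. The two dichotomies give the three cases. ∎

## 7 Deciding the Winner is PSPACE-Complete

**Problem.** Given a one-counter game, a control state $q$, a rational $\nu$ in binary, and $\bowtie\,\in\{>,\ge\}$, decide whether Max can guarantee $\mathsf{MP}\bowtie\nu$ from $(q,0)$.

**Theorem 19.** The problem is PSPACE-complete. The same holds when the payoff is the upper limit of the averages.

*Proof.* **Hardness.** Reachability in one-counter games is PSPACE-hard [17]. Make the target a sink of weight $1$, and give all other transitions weight $-1$.

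**Strict thresholds.** By shifting and scaling, assume $\nu=0$. We must recognize case (a) of Thm. 18. Replace each weight $w$ by the integer $w/\varepsilon-1$.

A *labeling* assigns to each vertex a rank $r(x)\in\{1,\ldots,n+1,\infty\}$ and a number $F(x)\in\mathbb N$. An edge is *good* if it lowers the rank, or if it preserves the rank and is valid for $F$. We require that $(q,0)$ has finite rank. At every vertex of finite rank, we require a good edge if Max owns it, and only good edges if Min does.

Given such a labeling, Max follows good edges. The rank stabilizes, and from then on the spare change never decreases. So the original payoff is at least $\varepsilon$.

Conversely, assume case (a), and take the sets of Lem. 16 for $\nu=0$. Let $r(x)$ be the least $j$ with $x\in D_j$. By Thms. 14 and 11(2), each $G_j$ has a finite periodic certificate of moderate magnitude. Use it for $F$ on $D_{j+1}\setminus D_j$. The product $\pi$ of the $n+1$ periods is moderate. So there is a labeling with moderate $\pi$, $F$ and $\delta\ge0$ on levels $\le2\pi+1$, such that:

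- on levels $\ge\pi$, both $r$ and $\delta$ have period $\pi$, and $F(x+\pi)=F(x)+\delta(x)$, and
- on levels $>\pi$, the required good edges that preserve the rank do not increase $\delta$.

The algorithm guesses $\pi$, and then guesses $r$, $F$ and $\delta$ on the levels $0,1,\ldots,2\pi+1$ in turn. It keeps three consecutive levels in order to check the local conditions. It also keeps levels $\pi$ and $\pi+1$, and compares them with levels $2\pi$ and $2\pi+1$. If all checks pass, the periodic extension is a labeling, because good edges that do not increase $\delta$ stay good in every copy. Each level takes polynomial space, and NPSPACE equals PSPACE.

**Other variants.** By Thm. 18, Max guarantees $\mathsf{MP}\ge0$ iff he guarantees $\mathsf{MP}>-\varepsilon$, which is a strict threshold with polynomially many bits. For upper limits, swap the players and negate the weights. Thm. 18 shows that one of the players always wins, so we can complement the answer. ∎

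**Remark 20.** The labeling gives Max a positional strategy that, above level $\pi$, depends on the counter only modulo $\pi$. Binary search approximates the value to within $2^{-k}$ in space polynomial in $k$ and the input.

**Corollary 21.** If the effects are arbitrary integers in binary, the problem is EXPSPACE-complete.

*Proof.* Let $U$ bound the absolute values of the effects. Store the counter modulo $U$ in the control state, and use the quotient as the new counter. This gives an equivalent one-counter game of exponential size. Hardness holds already for reachability [13]. ∎

## 8 Discussion

We have shown that, on one-counter arenas, mean-payoff objectives have the same complexity as reachability. The proof rests on a cut-off for energy games with linear floors. Floors make these games closed under the duality of Sec. 5, which lets a single cut-off serve both players.

Two questions remain. We decide every rational threshold, but we do not bound the number of bits in the exact value. We also do not treat conjunctions of mean-payoff and parity objectives, where the bound on the number of ranks in Lem. 16 would need a new argument.

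## References

1. P. A. Abdulla, M. F. Atig, P. Hofman, R. Mayr, K. Narayan Kumar, P. Totzke. Infinite-state energy games. CSL-LICS 2014.
2. M. Akian, S. Gaubert, A. Guterman. Tropical polyhedra are equivalent to mean payoff games. Int. J. Algebra Comput., 2012.
3. G. Avni, S. Sadhukhan. Mean-payoff and energy discrete-bidding games. arXiv, 2025.
4. G. Avni, S. Sadhukhan. Computing threshold budgets in discrete-bidding games. TheoretiCS, 2025.
5. P. Bouyer, U. Fahrenberg, K. G. Larsen, N. Markey, J. Srba. Infinite runs in weighted timed automata with energy constraints. FORMATS 2008.
6. P. Bouyer, P. Hofman, N. Markey, M. Randour, M. Zimmermann. Bounding average-energy games. FoSSaCS 2017.
7. V. Bruyère, Q. Hautem, M. Randour, J.-F. Raskin. Energy mean-payoff games. CONCUR 2019.
8. K. Chatterjee, Y. Velner. The complexity of mean-payoff pushdown games. J. ACM, 2017. arXiv:1201.2829.
9. M. Develin, S. Payne. Discrete bidding games. Electron. J. Combin., 2010.
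10. A. Ehrenfeucht, J. Mycielski. Positional strategies for mean payoff games. Int. J. Game Theory, 1979.
11. M. G. Crandall, H. Ishii, P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. Bull. AMS, 1992.
12. P. Hofman, S. Lasota, R. Mayr, P. Totzke. Simulation problems over one-counter nets. LMCS, 2016.
13. P. Hunter. Reachability in succinct one-counter games. RP 2015.
14. P. Jančar, F. Moller, Z. Sawa. Simulation problems for one-counter machines. SOFSEM 1999.
15. M. Jurdziński, R. Lazić, S. Schmitz. Fixed-dimensional energy games are in pseudo-polynomial time. ICALP 2015.
16. OpenAI. Deterministic quasipolynomial-time mean-payoff games. Preprint, 2026.
17. O. Serre. Parity games played on transition graphs of one-counter processes. FoSSaCS 2006.

## A Proof of Lem. 7

By decreasing $\eta$, assume that $1/\eta$ is an integer and $\eta\le1/(4N^2)$. Let $\theta_1<\cdots<\theta_k=\Lambda$ list the floor rates of the states, the finite prices, and $\Lambda$. By Lem. 6, $k\le n+f+1$ and all denominators are at most $N$. Define
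$$U_j=\{\lambda\ge\theta_j\},\qquad Z_j=\{\varphi\ge\theta_j\},\qquad D=2\Lambda+2,\qquad H_j=(\eta/D)^{2(j-1)}H,$$
$$\gamma=\frac{\eta}{2N^2},\qquad K_1=N(W+\Lambda+2),\qquad \ell=\Big\lceil\frac{K_1+2}{\gamma}\Big\rceil,\qquad K=K_1+1+(W+\Lambda+1)(p+\ell).$$
Take $C=K+(D/\eta)^{2k}D^2\ell^2/\eta$. If $H<C$ there is nothing to prove. Otherwise $H_k\ge H/C$ and $H_k\ge D^2\ell^2/\eta$. It suffices to prove, by induction on $j$, that
$$F(x)\ge(\theta_j-\eta)c(x)-K\qquad\text{for }x\in U_j\text{ on levels }[p,H_j]. \tag{2}$$
For $j=1$ this follows from $F\ge\hat\varphi$. Let $j>1$, and put $\mu^-=\theta_{j-1}-2\eta$ and $\mu^+=\theta_j-\eta/2$.

**A uniform margin.** We claim that for every $\mu\in[\mu^-,\mu^+]$, Cons has a positional strategy that keeps the play in $U_j$ until it reaches $Z_j$, with $w(\chi)-\mu a(\chi)\le-\gamma|\chi|$ on all its cycles.

Consider the minimum, over positional strategies that keep the play in $U_j$ until $Z_j$, of the largest value of $(w(\chi)-\mu a(\chi))/|\chi|$. If some such strategy has no cycles, we are done. Otherwise this is a continuous, piecewise-affine function of $\mu$. By Lem. 6(2), it is negative on $[\theta_{j-1},\mu^+]$.

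Its maximum there is attained at an endpoint or where two distinct affine pieces meet. Such a point is a rational with denominator at most $2N/\eta$, so the maximum is at most $-\gamma$. At $\theta_{j-1}$ the function is at most $-1/N^2$. It is $1$-Lipschitz, so the claim extends down to $\mu^-$.

**The barrier.** Let $\kappa=D^2/(\eta H_{j-1})$. Define $g$ by $g(0)=0$ and $g'(c)=\max\{\mu^-,\mu^+-\kappa c\}$. It satisfies:

1. $g(c)\le\theta_jc$ for all $c\ge0$;
2. $g(c)\le\mu^-c+D^2/(2\kappa)\le(\theta_{j-1}-\eta)c$ for $c\ge H_{j-1}/2$;
3. $g(c)\ge\mu^+c-\kappa c^2/2\ge(\theta_j-\eta)c$ for $c\le H_j$;
4. over distance $\ell$, it deviates from its tangent by at most $\kappa\ell^2/2\le1$.

Let $x_0$ minimize $F(x)-g(c(x))$ over the vertices of $U_j$ on levels $[p,H_{j-1}]$, and let $m$ be the minimum. By property 3, it suffices to show $m\ge-K$. We may assume that $m$ is finite.

If $c_0>H_{j-1}-\ell$, use property 2 and the induction hypothesis. If $c_0\le p+\ell$, use $F\ge\hat\varphi$.

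Otherwise, let Cons play his strategy for $\mu=g'(c_0)$, and let Pres follow valid edges, for $\ell$ steps or until $Z_j$ is reached. Then $F(x_t)\le F(x_0)+s_t$. Splitting the path into cycles gives $s_t\le\mu(c_t-c_0)-\gamma t+K_1$. By property 4,
$$F(x_t)-g(c_t)\le m+K_1+1-\gamma t .$$
At $t=\ell$ this would contradict the minimality of $m$, so the play reaches $Z_j$. There $F(x_t)\ge\theta_jc_t\ge g(c_t)$ by property 1, and hence $m\ge-K_1-1$. This proves (2). ∎

## B Proof of Thm. 11

Write $F=E^\Gamma$. All constants below are chosen from bounds that do not depend on $\Gamma$, and we fix $\Gamma$ in Step 2.

The *age* of a vertex $x$ is the first time at which the iteration defining $F$ reaches $F(x)$. Suppose that $F(x)$ is strictly between the floor and the cap. Call an edge $x\xrightarrow{w}y$ *forcing* if $F(y)\ge F(x)+w$, and if equality implies that $y$ has smaller age than $x$. Consider the iteration step at which $x$ reaches its value. It shows that if Pres owns $x$, then all edges are forcing, and if Cons owns $x$, then some edge is. In both cases, $x$ has an edge that is both tight and forcing.

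**Step 1: clusters.** Let $\ell=p(2n+2)^n$. The *anchors* are $0$, $\Gamma$, and the values of $F$ on levels $p$ and $p+\ell$. There are at most $2n+2$ of them.

From a vertex on a level $\le p+\ell$, follow tight forcing edges until reaching the floor, the cap, or one of these two levels. Ages decrease, so the path is simple. Hence the value at the vertex is within $L_0=W(n+1)(p+\ell+1)$ of an anchor. Assign such an anchor to it.

Two of the levels $p,2p,\ldots,p+\ell$, say $c$ and $c+m$, have the same assignment. By Lem. 2, $|F(x+m)-F(x)|\le2L_0$ on all levels $\ge c$. Let $P=cm$ and $L=5PL_0$. Then:

- $|F(x+P)-F(x)|\le L$ on levels $\ge P$, and
- every value of $F$ on a level $<2P$ is within $L$ of an anchor.

From now on we regard the game as $P$-periodic, so $N=nP$.

**Step 2: a gap.** Let $C_2\ge2$ be a moderate integer, to be fixed in Step 5, and let $C_1=4LC_2$. Put $R_i=(2L+2KP)C_1^{\,i}$, and choose a moderate $\Gamma\ge2R_{4n+5}$.

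The $L$-neighborhood of an anchor meets at most two of the $4n+5$ intervals $(R_i,R_{i+1}]$ with $0\le i\le4n+4$. So for some $R=R_i$, no value of $F$ on a level $<2P$ lies in $(R,C_1R]$. Let $H=C_2R$.

**Step 3: the low sub-arena.** Call a vertex on a level $<2P$ *low* if $F\le R$ there. Extend this notion with period $P$ from the levels $[P,2P)$. On levels $\le H$, low vertices satisfy
$$F(x)\le R+Lc(x)\le2LH,$$
and the other vertices satisfy $F(x)>C_1R-LH=3LH$.

So on these levels no low vertex is at the cap, and valid edges from low vertices lead to low vertices. By periodicity, the low vertices form a $P$-periodic sub-arena that keeps all edges of Cons. In it, $F=\mathcal TF$ on levels $<H$. We work in this sub-arena from now on.

It contains every base vertex with $F\le K$. Under the hypothesis of part (2), it contains every vertex. So it remains to construct a periodic certificate that is finite on it.

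**Step 4: offsets.** Let $\lambda$ be its least price. By Lem. 6, multiplying the weights, the floors and $F$ by a moderate integer makes all finite prices integers. We keep the letters $W$, $L$ and $R$ for the scaled numbers. The ratio $H/R$ can still be made larger than any given moderate number by the choice of $C_2$.

Let $\Lambda=NW+L+3$. Let $\eta$ be inverse-moderate, to be fixed in Step 5. Let $C$ be given by Lem. 7, and put $h=\lfloor H/C\rfloor$. We consider the *window* of levels $[h/2,h]$.

A state of infinite price would have $F(x)\ge(L+2)c(x)-C$ in the window. For $C_2$ large, this contradicts $F(x)\le R+Lc(x)$. So all prices are finite.

Define the *offset* $o=F-\hat\lambda$. Since $F\le R$ on level $P$, Lem. 5 gives $o\le R+N(W+\Lambda)+\Lambda P$. Lem. 7 gives $o\ge-\eta h-C$ in the window. For $C_2$ large, therefore,
$$|o|\le2\eta h\quad\text{in the window.}$$
Put $\rho=4\eta h$. We will have $\rho\ge1$ and $\rho+2\Lambda<h/2$. Consider any function whose offsets in the window are at most $2\eta h$ in absolute value. Since prices are integers, within the window:

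> **(∗)** An edge that lowers the price is valid, and an edge that raises it is not. For an edge that preserves the price, validity depends only on the transition and the two offsets.

Moreover, $F(x)=\hat\varphi(x)$ is possible in the window only if $\lambda(x)=\varphi(x)$.

**Step 5: offsets do not drift down.** Let $L'=L+\Lambda P$, so that $|o(x+P)-o(x)|\le L'$. Put
$$B=nL'+1,\qquad M=\big((2n+1)B+1\big)^{2n},\qquad \eta=\frac1{160NM}.$$
None of these depends on $C$, $R$ or $h$. We now fix $C_2$ large enough for all the requirements in Step 4.

*Claim.* If $x$ is on a level in $[0.6h,0.9h]$ and $0\le j\le M$, then $o(x+jP)\ge o(x)-B$.

Define
$$u(x)=\min_{j\ge0}\big(o(x+jP)+j/M\big),\qquad X=\hat\lambda+u,\qquad\Delta=F-X=o-u,$$
where $x+jP$ ranges over the window. The minimum is attained at some $j\le\rho M$, and $0\le\Delta\le\rho$. All values of $\Delta$ are multiples of $1/M$. We think of $\Delta$ as the spare change that Pres would have if she could imitate her play on higher levels, for a fee of $1/M$ per period.

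It suffices to show $\Delta(x)\le nL'$. Suppose otherwise. We construct a path from $x$ with $N(\rho M+1)$ steps. By the choice of $\eta$, we have $N(\rho M+1)+P\rho M+1\le0.1h$. So the path, and all the minimizing shifts of its vertices, stay strictly inside the window.

Let $y$ be the current vertex, with $\Delta(y)>0$. It is not at the floor. Indeed, otherwise $o(y)=0$ and $o\ge0$ on all shifts of $y$, which gives $\Delta(y)=0$.

Let $y+jP$ attain the minimum in $u(y)$. By (∗), every transition that is valid for $F$ at $y+jP$ is valid for $X$ at $y$. So $y$ has an edge $y\xrightarrow{w}y'$ that is both valid for $X$ and forcing for $F$. If Pres owns $y$, take one that is valid for $X$. If Cons owns $y$, take a forcing one. Along this edge,
$$X(y')\le X(y)+w\qquad\text{and}\qquad F(y')\ge F(y)+w .$$
So $\Delta$ never decreases, and whenever it stays constant, the age decreases.

In any $N$ consecutive steps, some state repeats. Let the two vertices be $z$ and $z+kP$, with $0\le k\le n$, in either order of time. We show that $\Delta$ differs at the two visits.

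- If $k=0$, a constant $\Delta$ would make the age decrease around a closed path. So this case is impossible.
- Let $k>0$. The minimum in $u(z)$ is not attained at any $j<k$, since that would give $\Delta(z)\le nL'$. So $u(z)=u(z+kP)+k/M$. Offsets are integers and $k<M$, so $\Delta(z)\ne\Delta(z+kP)$.

Thus $\Delta$ grows by at least $1/M$ in every $N$ steps. It would then exceed $\rho$, which proves the claim.

**Step 6: repetition.** Consider the levels $c_i=\lceil0.6h\rceil+iMP$, for $0\le i\le2n\rho+1$. By the choice of $\eta$, they and their successors are all at most $0.9h$.

Sum the offsets on levels $c_i$ and $c_i+1$. This gives an integer in a range of length $2n\rho$. So for some $i$, the sum does not increase from $i$ to $i+1$.

By the claim, each of the at most $2n$ summands decreases by at most $B$ over this stretch. Hence each increases by at most $(2n-1)B$. Applying the claim to the intermediate shifts gives
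$$-B\le o(x+jP)-o(x)\le2nB\qquad\text{for }0\le j\le M\text{ and }x\text{ on level }c_i\text{ or }c_i+1 .$$
So the $M+1$ shifts show at most $M$ distinct offset vectors. There are therefore levels $c'<c''$ in the window, congruent modulo $P$, such that the offsets on levels $c',c'+1$ equal those on levels $c'',c''+1$.

Let $F^*=F$ on the low vertices up to level $c''+1$. Above that, extend the offsets with period $c''-c'$. On all other vertices let $F^*=\infty$.

On levels $\le c''$, the certificate inequalities are those of $F$. Each higher level is a copy of a level in $(c',c'']$. There, by (∗), valid edges do not raise the price, so they remain valid in every copy. The floor is respected because $\lambda\ge\varphi$.

Hence $F^*$ is a periodic certificate with $\pi=c'(c''-c')$ and $\delta=\pi\lambda$. After undoing the scaling it remains integer-valued, because its increments over $c''-c'$ levels are differences of values of $F$. Its magnitude is moderate because $H$ is. Step 3 now gives both parts of the theorem. ∎
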